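\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\KL}{\mathrm{kl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pf}{\Pi^{\mathrm{f}}}
\newcommand{\Po}{\Pi^{\mathrm{o}}}
\newcommand{\Pg}{\Pi^{\mathrm{g}}}

\title{EFX and Envy-Free Allocations in Polynomial Time\\ for Random Non-Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

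\maketitle

\begin{abstract}
In the random renaming model of Benad\`e et al.~\cite{BHPV24}, $n$ agents have arbitrary valuations over $m$ items, and each valuation is relabeled by an independent uniformly random permutation. Manurangsi~\cite{Man26} recently proved that an envy-free allocation exists with high probability if $n$ divides $m$ and $m=\omega(n^{360})$.

We give a polynomial-time algorithm for this model that uses only comparisons between bundles. For all $n\ge 3$ and $m=\omega(n^2)$, with no divisibility assumption, it finds with high probability an allocation that is envy-free up to any good (EFX) whenever the valuations are monotone. In the worst case, such allocations need not exist. If $n$ divides $m$, the output is exactly envy-free with high probability for arbitrary valuations, and here the threshold $n^2$ is optimal. Below the threshold, the expected number of envious agents is $O(n^2/m)$, which is also optimal. The condition $n\ge3$ is needed: with two agents, finding an EFX allocation takes exponentially many queries even after renaming.
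\end{abstract}

\section{Introduction}\label{sec:intro}

An allocation of indivisible items is \emph{envy-free (EF)} if nobody prefers another agent's bundle to her own. It is \emph{envy-free up to any good (EFX)} if every such preference disappears when any one item is deleted from the other bundle~\cite{CKM19}. For general monotone valuations, the worst-case picture is now known to be negative for both notions. Akrami et al.~\cite{AMM26} showed that EFX allocations can fail to exist for every number $n\ge3$ of agents and every number $m\ge n+5$ of goods. Even where EFX allocations do exist, finding one can take exponentially many queries~\cite{PR20}.

It is natural to ask whether these obstacles are typical. For additive valuations they are not: random instances with enough items have envy-free allocations, and simple algorithms find them~\cite{DGK14,MS20,MS21}. In this paper we show that the same is true far beyond additivity. Once the agents' preferences are placed in random position relative to one another, both existence and efficient computation are restored, however complicated each valuation is.

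\paragraph{Random Renaming Model.}
We work in the model of Benad\`e et al.~\cite{BHPV24}. The agents are $[n]$ and the items are $[m]$, where $m\ge n$. An adversary fixes \emph{base valuations} $v_1,\dots,v_n:2^{[m]}\to\R$. Independent uniformly random permutations $\pi_1,\dots,\pi_n$ of $[m]$ are then drawn, and agent $i$ values a bundle $S$ at
\[
 \tilde v_i(S):=v_i(\pi_i^{-1}(S)).
\]
The model covers every distribution in which the valuations are independent and the law of each is invariant under relabeling the items. A valuation is \emph{monotone} if adding an item never lowers its value.

An \emph{allocation} is an ordered partition $(B_1,\dots,B_n)$ of $[m]$. It is EF if $\tilde v_i(B_i)\ge\tilde v_i(B_j)$ for all $i,j$, and EFX if $\tilde v_i(B_i)\ge\tilde v_i(B_j\setminus\{g\})$ for all $i,j$ and all $g\in B_j$. An algorithm is not told the base valuations or the permutations. It may ask \emph{comparison queries}, each of which reveals whether $\tilde v_i(S)\ge\tilde v_i(S')$ for an agent and two bundles of its choice.

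The best previous result for general valuations and $n\ge3$ is due to Manurangsi~\cite{Man26}: if $n\mid m$, then an EF allocation exists with probability $1-O(n^2/m^{1/180})$. That result leaves three questions. The first, posed in~\cite{Man26}, is whether $m=\omega(n^2)$ items suffice. The second is whether a fair allocation can be found efficiently, since the proof in~\cite{Man26} searches a family of $m^{\Omega(n)}$ candidates. The third is what can be guaranteed when $n\nmid m$, where EF is impossible already for $v_i(S)=|S|$.

\paragraph{Our Main Results.}
One algorithm answers all three questions. Throughout, we write
\[
 q:=\lfloor m/n\rfloor,\qquad r:=m-nq,\qquad \Lambda:=\frac{\ln m}{\ln n}.
\]

\begin{theorem}\label{thm:main}
There is a randomized algorithm that runs in time $m^{O(1)}$, accesses the valuations only by comparison queries, and has the following guarantee for all $m\ge n\ge3$ and all base valuations. With probability $1-O(\Lambda^2n^2/m)$, the allocation that it outputs is
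\begin{enumerate}
\item[(a)] EFX, if the valuations are monotone;
\item[(b)] EF, if $n$ divides $m$.
\end{enumerate}
Every bundle has $q$ or $q+1$ items. The implied constants are absolute; in particular, the exponent of the running time does not depend on $n$.
\end{theorem}

If $m=xn^2$ with $x\ge1$, then $\Lambda\le2+\ln x$. The failure probability therefore tends to zero whenever $m=\omega(n^2)$, and it is $O(n^2/m)$ whenever $m$ is polynomial in $n$. To our knowledge, even the existence statement in (a) is new, for every fixed $n\ge3$.

Theorem~\ref{thm:main} follows from a stronger statement, which counts the dissatisfied agents and remains informative when $m$ is far below $n^2$.

\begin{definition}\label{def:secure}
A \emph{division} is a partition of $[m]$ into bundles $A_1,\dots,A_n$ of size $q$ and a leftover set $X$ of size $r$. A \emph{rival} of agent $i$ is a set that either equals $A_j$ for some $j\ne i$, or is obtained from such an $A_j$ by replacing one item with an item of $X$. Agent $i$ is \emph{secure} if $\tilde v_i(A_i)\ge\tilde v_i(S)$ for each of her rivals $S$.
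\end{definition}

\begin{theorem}\label{thm:secure}
There is a randomized algorithm that runs in time $m^{O(1)}$, uses only comparison queries, and, for all $m\ge n\ge3$ and all base valuations, outputs a division in which the expected number of agents who are not secure is $O(\Lambda^2n^2/m)$.
\end{theorem}

In particular, $m=\omega(n)$ items already suffice to make all but an expected $o(1)$ fraction of the agents secure. Two short lower bounds, adapted from~\cite{BHPV24} and~\cite{PR20} respectively, show where these theorems must stop.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(a)] For all $m\ge n$, there are monotone base valuations for which the minimum number of envious agents over all allocations has expectation at least $n(n-1)/(4m)$, and an EF allocation exists with probability at most $\exp(-n(n-1)/(2m))$.
\item[(b)] Let $n=2$ and let $m$ be odd. Any randomized algorithm that finds an EFX allocation with probability at least $2/3$ for all monotone base valuations must make $2^{\Omega(m)}$ value or comparison queries.
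\end{enumerate}
\end{proposition}

Thus, for $n\mid m$ and $m\le n^{O(1)}$, Theorem~\ref{thm:secure} gives the optimal number of envious agents up to a constant factor. We do not claim that $n^2$ is the right threshold for EFX. Also, the absolute exponent in our running time is enormous, so the algorithm should be read as a complexity result and not as a practical method.

\subsection{Related Work}\label{subsec:related}

\paragraph{The Random Renaming Model.}
Benad\`e et al.~\cite{BHPV24} proved that EF allocations exist with probability $1-O(1/m)$ for two agents with arbitrary valuations and even $m$. They also analyzed Round-Robin for \emph{order-consistent} valuations, in which preferences over bundles respect a ranking of single items. For that class they obtained EFX when $m=\omega(n^2)$, and EF when in addition $n\mid m$. Theorem~\ref{thm:main} reaches the same range of $m$ without any ranking of items. Manurangsi~\cite{Man26} treated general valuations by the second moment method. We take two things from that paper: the idea of giving each agent a bundle from a small top fraction of all $q$-sets, and a small-set expansion bound for Kneser graphs (Proposition~\ref{prop:kneser}).

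\paragraph{Random Additive Valuations.}
Dickerson et al.~\cite{DGK14} began the study of envy-freeness for independently drawn item values. Under density assumptions, Manurangsi and Suksompong~\cite{MS20,MS21} showed that $2n$ items suffice when $n\mid m$, and that order $n\log n/\log\log n$ items suffice in general.

\paragraph{EFX in the Worst Case.}
Plaut and Roughgarden~\cite{PR20} proved that EFX allocations exist for two agents and for identical monotone valuations, and gave exponential query lower bounds for finding them. For general monotone valuations, EFX can be achieved if fewer than $n$ goods may be left unallocated~\cite{CKMS21}. Complete EFX allocations need not exist, even for submodular valuations~\cite{AMM26}.

\paragraph{Sources of the Techniques.}
The observation that other agents' picks look uniformly random to any one agent comes from the analysis of Round-Robin in~\cite{BHPV24}. Fixing the elements that occur too often in a set family is the basic step in work on spread and global families~\cite{ALWZ21,KLLM24,KZ24}; we use it online and for many families at once. Lemma~\ref{lem:entropy} is a version of the entropic proof of Chang's inequality~\cite{IMR14}. Our last step combines dimensions of representations with hypercontractivity, as in work on product-free sets~\cite{Gow08,KLM24}.

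\subsection{Proof Overview}\label{subsec:overview}

\paragraph{Targets.}
Following~\cite{Man26}, agent $i$ aims for a family $\cT_i$ consisting of her best $q$-sets. We give $\cT_i$ density about $m^{-250}$. This is large enough for $\cT_i$ to be found by sampling. It is also so small that, in a random division with $A_i\in\cT_i$, none of her at most $m^2$ rivals is likely to lie in $\cT_i$. The difficulty is to hit $n$ sparse targets with disjoint bundles. Sampling whole divisions would take exponentially many trials.

Two simple procedures fail for opposite reasons. If the agents choose entire bundles in turn, then an agent who needs one particular item will often find it gone. If they pick single items in rotation, then an agent whose values for different $q$-sets are unrelated is at the mercy of her last pick.

\paragraph{Leaders and Grabs.}
Our algorithm combines the two procedures. The agents complete their bundles in the order $n,n-1,\dots$. The current \emph{leader} takes one item at a time, each drawn from a random way of completing her bundle to a member of her target. Meanwhile, each waiting agent watches her own set of successful completions. If some item lies in a noticeable fraction of them, she interrupts and \emph{grabs} it. When $L$ agents remain, the required fraction is about $L^{-1/100}$, whereas an average item lies in a fraction $O(1/L)$.

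Let $p$ be the probability that a random completion of the agent's bundle lies in her target. Each grab multiplies $p$ by at least $\sqrt L$. Since $p$ starts at an inverse polynomial value and cannot exceed $1$, an average agent grabs only $O(\Lambda)$ times, provided that the other agents do not push $p$ down by much.

\paragraph{Why Waiting Is Safe.}
To any one agent, the items taken by the others are uniformly random. A leader moves only when no item is important to a waiting agent, and an entropy bound then shows that the move hardly changes $p$. The total loss over all such moves is controlled by the convergent series $\sum_L L^{-1-1/100}$. An essential item can be lost only to another agent's grab or to one of the $r$ initial removals of leftover items. There are about $n\Lambda$ such moves, and about $n\Lambda$ essential items at a time, so the birthday estimate $\Lambda^2n^2/m$ appears. A further supermartingale shows that the agent's own choices do not steer her rivals into her target.

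\paragraph{The Last Few Agents.}
A leader needs a pool much larger than her own bundle, so we stop when a constant number of agents remain. Each of them still accepts an inverse polynomial fraction of the ways to split the pool. We prove that constantly many such families, once randomly relabeled, have an intersection of inverse polynomial density. Sampling then finishes the allocation.

\section{Preliminaries}\label{sec:prelim}

Constants in $O(\cdot)$ are absolute unless we say otherwise. Since $m/(2n)\le q\le m/n$, the bound in Theorem~\ref{thm:secure} has the same order as
\[
 \Phi:=n\Lambda^2/q .
\]
That bound is trivial if $q=O(\Lambda)$. In Sections~\ref{sec:main} and~\ref{sec:lemmas} we therefore assume that $q/\Lambda$ exceeds a large absolute constant. In particular, $m$ is large and
\begin{equation}\label{eq:manysets}
 \binom mq\ge n^q=m^{q/\Lambda}\ge m^{250}.
\end{equation}
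The \emph{density} of a family is its measure under the uniform distribution on the ambient set.

\subsection{Kneser Graphs and Multislices}

\begin{proposition}[{\cite[Lemma~3.1]{Man26}}]\label{prop:kneser}
Let $m\ge3q$, and let $\cT\subseteq\binom{[m]}q$ have density $\alpha\in(0,1)$. If $(S,S')$ is a uniformly random pair of disjoint $q$-subsets of $[m]$, then $\Prb[S\in\cT\text{ and }S'\in\cT]\le5\alpha^{19/18}$.
\end{proposition}

For positive integers $s_1,\dots,s_k$ with sum $N$, the \emph{multislice} $\Omega(s_1,\dots,s_k)$ is the set of maps $x:[N]\to[k]$ that take each value $c$ exactly $s_c$ times. We call it \emph{balanced} if $s_c\ge N/(2k)$ for all $c$. Norms and inner products refer to the uniform measure. The group $\Sym([N])$ acts by permuting coordinates, and we put
\[
 \Delta:=\frac1N\sum_{g<h}\bigl(I-(g\ h)\bigr).
\]

\begin{proposition}[Hypercontractivity~\cite{Sal21,DS96}]\label{prop:hyper}
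On a balanced multislice with $k\ge2$ colors, $\|e^{-t\Delta}Q\|_\gamma\le\|Q\|_2$ for every real function $Q$, every $\gamma\ge2$, and every $t\ge2\ln(2k)\ln(\gamma-1)$.
\end{proposition}

Indeed, Salez~\cite{Sal21}, improving on~\cite{FOW19}, proves $\mathrm{Ent}(Q^2)\le\tau\langle Q,\Delta Q\rangle$ with $\tau=\frac4{\ln2}\ln(N/\min_cs_c)$. By~\cite[Theorem~3.5]{DS96}, this gives the norm inequality whenever $\gamma-1\le e^{4t/\tau}$.

We also use the following standard facts about the symmetric group; see~\cite{Dia88}.

\begin{proposition}\label{prop:rep}
The real functions on $\Omega(s_1,\dots,s_k)$ decompose orthogonally as $\bigoplus_\lambda V_\lambda$. Here $\lambda$ ranges over partitions of $N$ with at most $k$ rows, and $V_\lambda$ is a sum of copies of the absolutely irreducible Specht module $S^\lambda$. The space $V_{(N)}$ consists of the constants, and $V_{(N-1,1)}$ contains exactly $k-1$ copies of $S^{(N-1,1)}$. The dimension of $S^\lambda$ is the number of standard Young tableaux of shape $\lambda$. The sum of all transpositions acts on $V_\lambda$ as the scalar $\sum_{(i,j)\in\lambda}(j-i)$.
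\end{proposition}

\subsection{An Entropy Bound}

Write $\KL(y\|u):=y\ln\frac yu+(1-y)\ln\frac{1-y}{1-u}$. As a function of $y$, it vanishes together with its derivative at $y=u$, and its second derivative is at least $1/y$. Hence
\begin{equation}\label{eq:klquad}
 (y-u)^2\le2\max\{y,u\}\,\KL(y\|u).
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $|P|=N$, $0<s<N$, and $u=s/N$. Suppose that a family of $s$-subsets of $P$ has density $p>0$, and let $y_g$ be the fraction of its members that contain $g$. Then
\[
 \sum_{g\in P}\KL(y_g\|u)\le\ln\frac{N+1}p .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be uniform on the family, and let $\mu_u$ be the law of a set containing each item independently with probability $u$. Since $s$ is a mode of $\mathrm{Bin}(N,u)$, every $s$-set has $\mu_u$-mass at least $\bigl((N+1)\binom Ns\bigr)^{-1}$. The relative entropy of $\nu$ with respect to $\mu_u$ is therefore at most $\ln((N+1)/p)$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals.
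\end{proof}

\section{Proof of the Main Theorems via Tracking and Intersection Bounds}\label{sec:main}

We first describe the algorithm and its symmetry. We then state the two lemmas on which the analysis rests and deduce Theorems~\ref{thm:secure} and~\ref{thm:main}. The lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{The Algorithm}\label{subsec:alg}

\paragraph{Parameters.}
Set
\[
 \tau_L:=L^{-1/100},\qquad \ell:=300\ln m,\qquad K_i:=\left\lceil\frac{600\ln m}{\ln(i+1)}\right\rceil .
\]
Fix an absolute integer constant $k_0$ so large that
\begin{equation}\label{eq:k0}
 \tau_{k_0}\le\frac16\qquad\text{and}\qquad 54\cdot300\sum_{L>k_0}\frac{\tau_L}L\le1,
\end{equation}
and let $k:=\min\{n,k_0\}$. Agent $i$ is \emph{eligible} if $K_i\le q/2$. Since $\sum_{i\le n}\ln^{-2}(i+1)=O(n/\ln^2n)$, we have
\begin{equation}\label{eq:sumK}
 \sum_{i=1}^nK_i\le\sum_{i=1}^nK_i^2=O(n\Lambda^2).
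\end{equation}

\paragraph{States.}
The algorithm maintains partial bundles $C_1,\dots,C_n$ and a set of discarded items, all initially empty. The remaining items form the \emph{pool} $P$. We write $N:=|P|$ and $s_i:=q-|C_i|$. A \emph{completion} is a division obtained by distributing the pool among the partial bundles and the discarded set, which becomes $X$.

A set $S\in\binom P{s_i}$ is \emph{good} for agent $i$ if $C_i\cup S$ lies in her target $\cT_i$, defined below. When agent $i$ \emph{samples}, she draws $m^{260}$ independent uniform members of $\binom P{s_i}$ and keeps the good ones.

\paragraph{Phase 1: Targets.}
Agent $i$ orders the $q$-sets by $\tilde v_i$, breaking ties lexicographically with respect to a private uniformly random ordering of the items. She draws $m^{250}$ independent uniform $q$-subsets of $[m]$ and records the best one. Her target $\cT_i$ consists of that set and all better $q$-sets. Membership in $\cT_i$ can be tested with two comparison queries.

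\paragraph{Phase 2: Steps.}
Each \emph{step} removes one item from the pool. In each of the first $r$ steps, a uniformly random pool item is \emph{discarded}. Then the algorithm runs \emph{stages} $L=n,n-1,\dots,k+1$; there are none if $n=k$. Stage $L$ repeats the following step until $s_L=0$.
\begin{enumerate}
\item Every eligible agent $i<L$ who has made fewer than $K_i$ grabs \emph{probes}. That is, she samples, and for each $g\in P$ computes the fraction $\hat y_g$ of her kept sets that contain $g$ (zero if she kept none). She \emph{claims} if $\max_g\hat y_g\ge2\tau_L$.
\item If someone claims, the claimant of smallest index adds to her bundle an item maximizing her $\hat y_g$, with ties broken uniformly at random. The step is a \emph{grab}.
\item Otherwise, agent $L$ samples and adds to her bundle a uniformly random item of the first set she kept, or of $P$ if she kept none. The step is \emph{ordinary}.
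\end{enumerate}

\paragraph{Phase 3: Joint Completion.}
Only agents $1,\dots,k$ are now unfinished. For $i\le k$, let $\cF_i$ be the set of completions in which $A_i\in\cT_i$ and no rival of $i$ lies in $\cT_i$. Draw $m^{258k}$ independent uniform completions. Output the first that lies in $\cF_1\cap\dots\cap\cF_k$, or the first one drawn if none does.

\medskip
There are at most $m$ steps, and each agent has at most $(n-1)(1+qr)\le m^2$ rivals. The running time is therefore $m^{O(k_0)}=m^{O(1)}$.

\paragraph{Terminology.}
Discards and grabs are called \emph{special} steps. The \emph{mover} of a step is the agent who receives the item; the mover of a discard is a dummy agent $0$. A step is \emph{foreign} to agent $i$ if she is not its mover. The \emph{label} of a step is $L$ if it belongs to stage $L$, and $n$ if it is a discard. The \emph{lifetime} of agent $i$ consists of the steps with label at least $i$. Thus it ends with stage $i$ if $i>k$, and with Phase~2 if $i\le k$.

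An agent grabs at most $q/2$ items. During stage $L$, therefore, $s_i\ge q/2$ for all $i<L$. During the discards, $N>nq$. It follows that before any step with label $L$,
\begin{equation}\label{eq:pool}
 N\ge\frac{Lq}3\qquad\text{and}\qquad 0<\frac{s_i}N\le\min\left\{\frac13,\frac3L\right\}\quad\text{for all }i\le L.
\end{equation}

\subsection{Symmetry}\label{subsec:symmetry}

We realize all random choices by uniformly random orderings of $[m]$. For example, a random $s$-subset of $P$ consists of the first $s$ pool items in a fresh ordering. Let $\omega_i$ consist of $\tilde v_i$ and the orderings of agent $i$, with a separate supply of orderings for Phase~1 and for each step. Let $\omega_0$ consist of the orderings used for discards and for Phase~3. The variables $\omega_0,\dots,\omega_n$ are independent. A permutation $\sigma$ of the items acts on each of them by relabeling, and $\sigma\omega_j$ has the same law as $\omega_j$. The \emph{transcript} of a sequence of steps lists the type, mover, and item of each step.

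\begin{lemma}[Symmetry]\label{lem:symmetry}
\begin{enumerate}
\item[(a)] Condition on $\omega_i$, on the transcript of the first $t$ steps, and on the type and mover of step $t+1$. If that step is foreign to $i$, then its item is uniform in the pool.
\item[(b)] Let $i>k$. Conditioned on $\omega_i$ and on the transcript of Phase~2, the output of Phase~3 is a uniform completion.
\item[(c)] Conditioned on the transcript of Phase~2, the tuple $(\cF_1,\dots,\cF_k)$ has the same law as $(\sigma_1\cF_1,\dots,\sigma_k\cF_k)$, where $\sigma_1,\dots,\sigma_k$ are independent uniform permutations of the remaining pool.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the pool after $t$ steps, and let $\sigma\in\Sym(P)$, extended by the identity outside $P$. Then $\sigma$ fixes every item taken so far and maps every earlier pool to itself.

Replace a single $\omega_j$ by $\sigma\omega_j$. This replaces $\cT_j$ by $\sigma\cT_j$ if $j\ge1$. As long as the transcript is unchanged, the samples of $j$ are replaced by their images under $\sigma$, and the same samples are good. So whether she claims is unchanged, and any item she selects is replaced by its image. The other agents behave as before. By induction, the first $t$ steps are unchanged, as are the type and mover of step $t+1$. If $j$ is that mover, the item of step $t+1$ is replaced by its image under $\sigma$.

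The replacement preserves the joint law of $\omega_0,\dots,\omega_n$. Taking $j$ to be the mover proves~(a). At the end of Phase~2, the replacement maps $\cF_j$ to $\sigma\cF_j$ and leaves the other families unchanged, which proves~(c). Finally, applying the same $\sigma$ to all of $\omega_0,\dots,\omega_k$ maps the output to its image under $\sigma$. Since $\Sym(P)$ is transitive on completions, this proves~(b).
\end{proof}

\subsection{The Tracking and Intersection Lemmas}\label{subsec:statements}

For a fixed agent $i$ and a given state, consider a uniformly random completion and define
\[
 p:=\Prb[A_i\in\cT_i],\qquad b:=\Prb[A_i\in\cT_i\text{ and some rival of }i\text{ lies in }\cT_i].
\]
Thus $p$ is the density of the good sets in $\binom P{s_i}$. We say that agent $i$ is \emph{on track} if, at the end of her lifetime,
\[
 p\ge m^{-255}\qquad\text{and}\qquad b\le p/m .
\]

\begin{lemma}[Tracking]\label{lem:tracking}
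The expected number of agents who are not on track is $O(\Phi)$.
\end{lemma}

\begin{lemma}[Intersection]\label{lem:intersection}
For every integer $k\ge2$ and every $a\ge1$, there is a constant $C(k,a)$ with the following property. Let $\cF,\cG$ be subsets of a balanced multislice with $N$ coordinates and $k$ colors, with densities $\mu(\cF),\mu(\cG)\ge N^{-a}$. For a uniformly random permutation $\sigma$ of the coordinates,
\[
 \Prb\left[\mu(\cF\cap\sigma\cG)<\tfrac12\,\mu(\cF)\mu(\cG)\right]\le C(k,a)\,\frac{\ln^2N}N .
\]
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:secure} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:secure}]
An agent $i$ is secure if $A_i\in\cT_i$ and none of her rivals lies in $\cT_i$. We consider the two groups of agents separately.

\emph{Agents $i>k$.} At the end of her lifetime, agent $i$ has a full bundle, so $p\in\{0,1\}$. If she is on track, then $A_i\in\cT_i$ and $b\le1/m$. By Lemma~\ref{lem:symmetry}(a) and (b), conditioned on $\omega_i$ and on the transcript so far, the final output is a uniform completion of the current state. She is therefore insecure with conditional probability at most $1/m$. By Lemma~\ref{lem:tracking}, the expected number of insecure agents in this group is $O(\Phi)+n/m=O(\Phi)$.

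\emph{Agents $i\le k$.} If $m<n^2$, then $\Phi\ge1$, and we simply count all $k\le k_0$ of these agents as insecure. Suppose that $m\ge n^2$. At the start of Phase~3 we have $q/2\le s_i\le q$ for all $i\le k$. The completions thus form a balanced multislice with $k$ colors and
\[
 N\ge q\ge\sqrt m/2\ge m^{1/3}.
\]
If agent $i$ is on track, then $\cF_i$ has density $p-b\ge m^{-256}$. By Lemma~\ref{lem:tracking} and Markov's inequality, all $k$ families are this dense except with probability $O(\Phi)$.

Densities do not change under permutations of the pool. By Lemma~\ref{lem:symmetry}(c), it thus suffices to consider fixed families of density at least $m^{-256}$ and to permute them independently. Intersect them one at a time, applying Lemma~\ref{lem:intersection} with $a=771k$. This is allowed because $(m^{-256}/2)^j\ge m^{-257k}\ge N^{-771k}$ for all $j\le k$. We find that $\cF_1\cap\dots\cap\cF_k$ has density at least $m^{-257k}$, except with probability
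\[
 O\!\left(\frac{\ln^2m}q\right)=O\!\left(\frac{\Lambda^2\ln^2n}q\right)=O(\Phi).
\]
The constant is absolute because $k\le k_0$. When the intersection is this dense, Phase~3 misses it with probability at most $\exp(-m^k)\le1/m$. So all $k$ agents are secure except with probability $O(\Phi)$, and this group also contributes $O(\Phi)$ to the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a division by Theorem~\ref{thm:secure}, and give the $r<n$ leftover items to distinct agents arbitrarily. Call the resulting bundles $B_1,\dots,B_n$. By Markov's inequality, all agents are secure with probability $1-O(\Lambda^2n^2/m)$. Assume that they are.

If $n\mid m$, then $B_j=A_j$ for all $j$, so the allocation is EF. If the valuations are monotone, fix $j\ne i$ and $g\in B_j$. The set $B_j\setminus\{g\}$ is contained in a rival $S$ of $i$: take $S=A_j$ if $|B_j|=q$, and $S=B_j\setminus\{g\}$ otherwise. Hence
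\[
 \tilde v_i(B_i)\ge\tilde v_i(A_i)\ge\tilde v_i(S)\ge\tilde v_i(B_j\setminus\{g\}).\qedhere
\]
\end{proof}

\section{Proofs of the Tracking and Intersection Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:tracking}}\label{subsec:tracking}

Fix an agent $i$. In a state with $p>0$, put $u:=s_i/N$, and let $y_g$ be the fraction of her good sets that contain $g\in P$. Note that $\sum_gy_g=s_i=uN$. We begin with the effect of a single step.

\begin{lemma}\label{lem:step}
Consider a step with label $L\ge i$, and suppose that $p\ge m^{-255}$ before it. For a given mover, let $p^{(g)}$ and $b^{(g)}$ be the new values of $p$ and $b$ if the item taken is $g$.
\begin{enumerate}
\item[(a)] If the step is foreign, then $p^{(g)}/p=(1-y_g)/(1-u)$. If $i$ is the mover, then $p^{(g)}/p=y_g/u$.
\item[(b)] In either case, $\frac1N\sum_gb^{(g)}=b$. If $i$ is the mover, then $b^{(g)}\le b/u$ for all $g$.
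\item[(c)] For every $\theta\in[u,1/2]$,
\[
 \frac1N\sum_{g:\,y_g\le\theta}\frac{1-u}{1-y_g}\le1+\frac{6\theta\ell}N .
\]
\item[(d)] At most $O(\ell/\ln L)$ items satisfy $y_g>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\binom{N-1}{s_i}=(1-u)\binom N{s_i}$ and $\binom{N-1}{s_i-1}=u\binom N{s_i}$.

For (b), a uniform completion can be generated by giving the mover a uniform pool item and then completing uniformly. If $i$ is the mover, then $b^{(g)}$ is the probability of the event defining $b$ conditioned on $g\in A_i$, and this condition has probability $u$.

By Lemma~\ref{lem:entropy}, $\sum_g\KL(y_g\|u)\le\ell$. To prove (c), use the identity
\[
 \frac{1-u}{1-y}=1+\frac{y-u}{1-u}+\frac{(y-u)^2}{(1-u)(1-y)} .
\]
The numbers $y_g-u$ sum to zero over $P$ and are positive when $y_g>\theta$. So the linear terms have a nonpositive sum over $\{g:y_g\le\theta\}$. On this set $(1-u)(1-y_g)\ge1/3$ by~\eqref{eq:pool}. By~\eqref{eq:klquad}, the quadratic terms therefore sum to at most $3\cdot2\theta\ell$.

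For (d), an item with $y_g>1/2$ has $\KL(y_g\|u)\ge\frac12\ln\frac1{4u(1-u)}$. By~\eqref{eq:pool}, this is at least $\frac12\max\{\ln\frac98,\ln\frac L{12}\}=\Omega(\ln L)$.
\end{proof}

\paragraph{Initial Values.}
Write $p_t$ and $b_t$ for the values after $t$ steps, so that $p_0$ is the density of $\cT_i$. By a union bound over the sets drawn in Phase~1, $\Prb[p_0<m^{-251}]\le1/m$. If $p_0>m^{-249}$, then all these sets miss the best $\lfloor m^{-249}\binom mq\rfloor$ sets. By~\eqref{eq:manysets}, this has probability at most $e^{-m/2}\le1/m$. So, except with probability $2/m$,
\begin{equation}\label{eq:p0}
 m^{-251}\le p_0\le m^{-249}.
\end{equation}

Generate a uniform division by cutting a random ordering of the items into blocks. Each rival of $i$ occupies a fixed set of $q$ positions disjoint from those of $A_i$. It therefore forms, together with $A_i$, a uniform pair of disjoint $q$-sets. Since $n\ge3$, Proposition~\ref{prop:kneser} applies. Under~\eqref{eq:p0}, a union bound over the rivals gives
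\begin{equation}\label{eq:b0}
 b_0/p_0\le5m^2p_0^{1/18}\le5m^{2-249/18}.
\end{equation}

\paragraph{Accidents.}
Assume from now on that $i$ is eligible. A step with label $L$ in her lifetime is an \emph{accident} for her in either of two cases.
\begin{itemize}
\item \emph{Sampling error:} she probes and $|\hat y_g-y_g|>\tau_L$ for some $g$, or she is the mover of an ordinary step and keeps no sample.
\item \emph{Collision:} the step is special and foreign, and its item has $y_g>1/2$.
\end{itemize}
Let $\kappa$ be the first time $t\ge0$ at which her lifetime is over, or $p_t<m^{-255}$, or she has made $K_i$ grabs, or step $t$ was an accident. We consider accidents only in steps $1,\dots,\kappa$. Before each of these steps, $p\ge m^{-255}$.

When $p\ge m^{-255}$, a Chernoff bound shows that sampling keeps at least $m^5/2$ sets, except with probability $e^{-m^5/8}$. Given their number, the kept sets are independent uniform good sets. Since $\tau_L^2\ge1/m$, Hoeffding's inequality bounds the probability of a sampling error in a given step by $e^{-m^5/8}+2me^{-m^4}\le m^{-2}$. So she suffers a sampling error with probability at most $1/m$.

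In a step $t\le\kappa$ with label $L$ and no sampling error, we have the following.
\begin{itemize}
\item If the step is ordinary and foreign, then she probed and did not claim. Hence
\begin{equation}\label{eq:light}
 y_g\le3\tau_L\le1/2\qquad\text{for all }g\in P.
\end{equation}
\item If she grabs $g$, then $y_g\ge\tau_L$ and $L>\max\{i,k_0\}$. By~\eqref{eq:pool},
\begin{equation}\label{eq:gain}
 \frac{y_g}u\ge\frac{L^{99/100}}3\ge\sqrt L\ge\sqrt{i+1},\qquad\text{and consequently}\qquad y_g\ge\left(\frac{y_g}u\right)^{-1/50}.
\end{equation}
\end{itemize}

\paragraph{Three Supermartingales.}
Let $t\le\kappa$, and suppose that no accident has occurred. Each of the first $t$ steps has multiplied $p$ by a positive factor. Group these factors to write
\begin{equation}\label{eq:factor}
 p_t=p_0\,\Pf_t\,\Po_t\,\Pg_t,
\end{equation}
where the three products run over foreign steps, her own ordinary steps, and her own grabs, respectively. Let $H_t$ be the product, over her grabs, of the value $y_g$ of the grabbed item just before the grab.

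To a foreign step with label $L$, assign $\theta:=3\tau_L$ if it is ordinary and $\theta:=1/2$ if it is special. In both cases $u\le\theta\le1/2$. Let $V_t$ be the sum of $6\theta\ell/N$ over the foreign steps so far, where $N$ is the pool size before the step. Define
\[
 U_t:=\frac1{\Po_t},\qquad W_t:=\frac{e^{-V_t}}{\Pf_t},\qquad Y_t:=\frac{b_tH_t}{\Po_t\,\Pg_t}.
\]
At an accident, set all three processes to zero. After time $\kappa$, keep them constant.

\begin{lemma}\label{lem:super}
The processes $U_t$, $W_t$, and $Y_t$ are nonnegative supermartingales with respect to the filtration generated by $\tilde v_i$, the orderings that agent $i$ has used so far, and the transcript.
\end{lemma}

\begin{proof}
Fix $t<\kappa$. Condition further on her probe in step $t+1$, if there is one, and on the type and mover of that step. If the probe has a sampling error, all three processes drop to zero. Otherwise there are three cases.

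\emph{The step is foreign.} By Lemma~\ref{lem:symmetry}(a), its item $g$ is uniform in $P$. The process $U$ does not increase, and $Y$ does not increase in expectation by Lemma~\ref{lem:step}(b). If $y_g>\theta$, then by~\eqref{eq:light} the step is a collision, and $W$ drops to zero. Lemma~\ref{lem:step}(a) and (c) therefore bound the conditional expectation of $W_{t+1}$ by
\[
 W_t\,e^{-6\theta\ell/N}\left(1+\frac{6\theta\ell}N\right)\le W_t .
\]

\emph{She grabs $g$.} Then $U$ and $W$ are unchanged. The ratio $H/\Pg$ is multiplied by $u$, and $ub^{(g)}\le b$. Hence $Y_{t+1}\le Y_t$.

\emph{She makes an ordinary step.} Then $W$ does not increase. Her samples are fresh. If she keeps none, the processes drop to zero. Otherwise she takes $g$ with probability $y_g/s_i$, which multiplies $\Po$ by $y_g/u$. The claims for $U$ and $Y$ follow from
\[
 \sum_{g:\,y_g>0}\frac{y_g}{s_i}\cdot\frac u{y_g}\le1
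 \qquad\text{and}\qquad
 \sum_{g:\,y_g>0}\frac{y_g}{s_i}\cdot\frac u{y_g}\,b^{(g)}\le\frac1N\sum_gb^{(g)}=b.\qedhere
\]
\end{proof}

By the maximal inequality for nonnegative supermartingales, except with probability $3/m$,
\begin{equation}\label{eq:ville}
 U_\kappa\le m,\qquad W_\kappa\le m,\qquad Y_\kappa\le mb_0 .
\end{equation}

Define the \emph{load} of agent $i$ as the sum of $1/N$ over the special steps in her lifetime.

\begin{lemma}\label{lem:ontrack}
Suppose that agent $i$ is eligible, has load at most $1/900$, suffers no accident, and satisfies \eqref{eq:p0} and~\eqref{eq:ville}. Then she is on track.
\end{lemma}

\begin{proof}
Stage $L$ has at most $q$ ordinary steps, so by~\eqref{eq:pool} the sum of $1/N$ over them is at most $3/L$. Using~\eqref{eq:k0} and the bound on the load,
\[
 V_\kappa\le\sum_{L>k_0}18\tau_L\ell\cdot\frac3L+\frac{3\ell}{900}\le2\ln m .
\]
Thus~\eqref{eq:ville} gives $\Pf_\kappa\ge m^{-3}$ and $\Po_\kappa\ge m^{-1}$. By~\eqref{eq:p0} and~\eqref{eq:factor},
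\[
 1\ge p_\kappa\ge m^{-255}\,\Pg_\kappa .
\]
By~\eqref{eq:gain}, every factor of $\Pg_\kappa$ is at least $\sqrt{i+1}>1$. It follows that $p_\kappa\ge m^{-255}$, that $\Pg_\kappa\le m^{255}$, and that she has made at most $510\ln m/\ln(i+1)<K_i$ grabs. The only remaining reason for stopping is that $\kappa$ is the end of her lifetime.

It remains to bound $b_\kappa$. By~\eqref{eq:gain}, $H_\kappa\ge(\Pg_\kappa)^{-1/50}\ge m^{-5.1}$. Combining this with \eqref{eq:b0}, \eqref{eq:factor}, and~\eqref{eq:ville} gives
\[
 \frac{b_\kappa}{p_\kappa}=\frac{Y_\kappa}{p_0\,\Pf_\kappa\,H_\kappa}
 \le m\cdot5m^{2-249/18}\cdot m^3\cdot m^{5.1}\le5m^{-2.7}\le\frac1m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tracking}]
We count the agents who violate a hypothesis of Lemma~\ref{lem:ontrack}.

\emph{Ineligible agents.} By~\eqref{eq:sumK}, there are at most $\sum_i2K_i/q=O(\Phi)$ of them.

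\emph{Large loads.} There are at most $r+\sum_jK_j=O(n\Lambda^2)$ special steps. One with label $L$ lies in the lifetime of $L$ agents, so it adds $L/N\le3/q$ to the total load. Hence only $O(\Phi)$ agents have load above $1/900$.

\emph{Collisions.} Consider a special step with label $L$, and an eligible agent $i\le L$ to whom it is foreign and whose stopping time has not yet been reached. By Lemmas~\ref{lem:symmetry}(a) and~\ref{lem:step}(d), the conditional probability that she suffers a collision in this step is $O(\ell/(N\ln L))$. Summing over steps and agents and using~\eqref{eq:pool}, the expected number of collisions is at most
\[
 \E\left[\sum_{\text{special steps}}O\!\left(\frac{\ln m}{q\ln L}\right)\right].
\]
A grab by agent $j$ has $L\ge j+1$ and contributes $O(K_j/q)$, and there are at most $K_j$ such grabs. Each of the $r<n$ discards contributes $O(\Lambda/q)$. By~\eqref{eq:sumK}, the total is $O(\Phi)$.

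\emph{Other failures.} For each eligible agent, the probability of a sampling error or of a violation of \eqref{eq:p0} or~\eqref{eq:ville} is at most $6/m$. These events contribute $6n/m=O(\Phi)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:intersection}}\label{subsec:intersection}

In this subsection, implied constants may depend on $k$ and $a$, and we may assume that $N$ is large. Let $\Omega=\Omega(s_1,\dots,s_k)$, and put $\gamma:=\ln N$ and $d_0:=\lceil2a\rceil+1$. The \emph{level} of a partition $\lambda$ is $N-\lambda_1$. A function has level $d$ if it lies in the sum of the spaces $V_\lambda$ of that level.

\begin{lemma}\label{lem:levels}
Let $\lambda$ be a partition with at most $k$ rows and level $d\ge1$, and let $Q$ be a function of level $d$ with $\|Q\|_2=1$. Then:
\begin{enumerate}
\item[(a)] $\dim S^\lambda=\Omega(N^{\min\{d,d_0\}})$;
\item[(b)] $\|Q\|_\gamma\le\gamma^{2d\ln(2k)}$;
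\item[(c)] if $d=1$, then $\|Q\|_\gamma=O(\sqrt\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h=\min\{d,d_0\}$. Take a subdiagram of $\lambda$ consisting of the first row and $h$ further cells. Place $1,\dots,h$ at the start of the first row. Any $h$ of the next $\lambda_1$ numbers can then be placed in the further cells, row by row in increasing order, with the others completing the first row. Each choice gives a standard tableau, which extends to one of shape $\lambda$. Hence $\dim S^\lambda\ge\binom{\lambda_1}h$, and $\lambda_1\ge N/k$.

(b) The cells in the first row contribute $\binom{N-d}2$ to $\sum_{(i,j)\in\lambda}(j-i)$, and the other $d$ cells contribute at least $-\binom{d+1}2$. The eigenvalue of $\Delta$ on $V_\lambda$ is therefore at most
\[
 \frac1N\left(\binom N2-\binom{N-d}2+\binom{d+1}2\right)=d .
\]
With $t=2\ln(2k)\ln\gamma$, Proposition~\ref{prop:hyper} gives $\|Q\|_\gamma\le\|e^{t\Delta}Q\|_2\le e^{td}$.

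(c) Put $u_c=s_c/N$. Consider the functions $x\mapsto\sum_gw_{g,x(g)}$ whose coefficients satisfy $\sum_gw_{g,c}=0$ for every $c$ and $\sum_cu_cw_{g,c}=0$ for every $g$. Such a function has mean zero. Its squared norm is
\[
 \frac N{N-1}\sum_{g,c}u_cw_{g,c}^2,
\]
by the variance formula for a sum along a random permutation~\cite{Hoe51}. These functions therefore form $k-1$ copies of $S^{(N-1,1)}$, so by Proposition~\ref{prop:rep} they are all the functions of level one. Write $Q$ in this form. Since $u_c\ge1/(2k)$, we have $\sum_g\max_cw_{g,c}^2\le2k$.

Now let the colors $x(g)$ be independent with distribution $(u_c)_c$. The same expression is then a sum of independent centered variables, and Hoeffding's inequality shows that its $L^\gamma$ norm is $O(\sqrt\gamma)$. The event $x\in\Omega$ has probability at least $(N+1)^{-k}$, since $(s_c)_c$ is a most likely vector of color counts. Conditioned on this event, $x$ is uniform on $\Omega$. Hence $\|Q\|_\gamma\le(N+1)^{k/\gamma}\,O(\sqrt\gamma)=O(\sqrt\gamma)$.
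\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:intersection}]
Let $f=\I_\cF/\mu(\cF)$ and $f'=\I_\cG/\mu(\cG)$, and set
\[
 Z(\sigma):=\langle f,\sigma f'\rangle=\frac{\mu(\cF\cap\sigma\cG)}{\mu(\cF)\mu(\cG)} .
\]
By transitivity, $\E Z=1$. Let $f_\lambda$ and $f'_\lambda$ be the projections onto $V_\lambda$. By Schur orthogonality, the variables $\langle f_\lambda,\sigma f'_\lambda\rangle$ are orthogonal for different $\lambda$. Moreover, for vectors $z,z'$ in one copy of $S^\lambda$, the variable $\langle z,\sigma z'\rangle$ has $L^2$ norm $\|z\|_2\|z'\|_2/\sqrt{\dim S^\lambda}$. Splitting $V_\lambda$ into orthogonal copies and applying the triangle and Cauchy--Schwarz inequalities gives
\begin{equation}\label{eq:var}
 \Var Z\le\sum_{\lambda\ne(N)}\frac{\|f_\lambda\|_2^2\,\|f'_\lambda\|_2^2}{\dim S^\lambda}.
\end{equation}

Let $f^{=d}$ be the projection of $f$ onto level $d$. For every function $Q$, H\"older's inequality gives
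\[
 |\langle f,Q\rangle|\le\mu(\cF)^{-1/\gamma}\|Q\|_\gamma\le e^a\|Q\|_\gamma .
\]
Taking $Q$ proportional to $f^{=d}$ and using Lemma~\ref{lem:levels}(b) and (c), we obtain $\|f^{=1}\|_2^2=O(\gamma)$, and $\|f^{=d}\|_2^2\le\gamma^{O(1)}$ for $2\le d<d_0$. For the higher levels we use only $\|f\|_2^2\le N^a$. The same bounds hold for $f'$. Substituting them and Lemma~\ref{lem:levels}(a) into~\eqref{eq:var} yields
\[
 \Var Z=O\!\left(\frac{\gamma^2}N+\frac{\gamma^{O(1)}}{N^2}+\frac{N^{2a}}{N^{d_0}}\right)=O\!\left(\frac{\ln^2N}N\right).
\]
By Chebyshev's inequality, $\Prb[Z<1/2]\le4\Var Z$.
\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) We use the example of~\cite{BHPV24}, namely $v_i(S)=\I[1\in S]$. An agent who does not receive her favorite item $\pi_i(1)$ envies its holder. So the number of envious agents is at least the number of indices $i$ whose favorite item is also the favorite of some $j<i$. For a given $i$, this has probability $1-(1-1/m)^{i-1}\ge(i-1)/(2m)$, and summing proves the first claim. An EF allocation requires all the favorites to be distinct, which has probability $\prod_{j<n}(1-j/m)\le\exp(-n(n-1)/(2m))$.

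(b) We check that the reduction from local search in~\cite{PR20} survives renaming. Let $m=2q+1$. The \emph{odd graph} has vertex set $\binom{[m]}q$ and joins disjoint sets. It is vertex-transitive. Its diameter is at most $2q$, because a walk of two edges can replace any one element of a set. Dinh and Russell~\cite{DR10} proved that, on a vertex-transitive graph with $M$ vertices and diameter $D$, a bounded-error randomized algorithm needs $\Omega(\sqrt M/(D\log M))$ queries to find a local maximum of a black-box function. For the odd graph this is $2^{\Omega(m)}$.

Let $\varphi$ be a function on the odd graph. After an increasing transformation, we may assume that its values lie in $(0,1)$. Give both agents the monotone base valuation with $v(S)=q+\varphi(S)$ if $|S|=q$, and $v(S)=|S|$ otherwise. Draw $\pi_1$ and $\pi_2$, and run the assumed algorithm. Each of its queries can be answered with at most two queries to $\varphi$.

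In an EFX allocation the bundle sizes must be $q$ and $q+1$. The agent $i$ with $q$ items weakly prefers her bundle $B_i$ to every $q$-subset of its complement. Thus $\pi_i^{-1}(B_i)$ is a local maximum of $\varphi$, and the query bound follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For three or more agents and $\omega(n^2)$ items, random renaming removes both worst-case obstacles to EFX under monotone valuations: an EFX allocation exists with high probability, and it can be found in polynomial time. When $n$ divides $m$, the same algorithm achieves exact envy-freeness for arbitrary valuations at the optimal threshold, which also answers the question in~\cite{Man26}.

Several questions remain. The birthday example does not obstruct EFX, so EFX allocations might exist with high probability for far fewer than $n^2$ goods. Our passage from secure divisions to EFX uses that extra items are harmless to their recipient, and so it does not cover chores when $n\nmid m$. We do not know whether the factor $\Lambda^2$ is needed for EFX when $m$ is superpolynomial in $n$. Finally, the large exponent in our running time comes mainly from the joint search over the last $k_0$ agents. A better way to finish could lead to a much faster algorithm.

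\section*{AI Disclosure}

This paper, including its proofs, was written by an AI assistant and has not been independently refereed.

\end{document}
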